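\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\nn}{\mathbb N_0}
\newcommand{\p}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\w}{{\mathrm w}}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbf F}
\newcommand{\q}{\mathsf q}
\newcommand{\sa}{\mathsf a}
\newcommand{\HH}{\mathsf H}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

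\begin{document}

\title[Dynamical residues on slowly varying spacetimes]{Dynamical residues
of Lorentzian spectral zeta functions on slowly varying spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang and Wrochna identified the residues of Lorentzian spectral zeta
functions with dynamical residues, in even dimension and assuming that the
resolvent of the wave operator is uniformly of Feynman type. We replace this
assumption by explicit bounds on time derivatives of the metric. Neither
bounded geometry nor an asymptotic model is required. Under these bounds the
wave operator is essentially self-adjoint, and the residue identity holds in
every dimension and with an arbitrary classical pseudodifferential factor.
We also show that the identity fails without a hypothesis at infinity: on a
complete, asymptotically static spacetime at the endpoint of our class, the
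wave operator is essentially self-adjoint but neither residue exists.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main results}
Let $(M,g)$ be a Lorentzian manifold of dimension $n\geq2$ and signature
$(+,-,\dots,-)$, and let $P$ be a self-adjoint extension of the wave
operator $\square_g$ in $L^2(M,g)$. For $\Im z>0$, there are two ways to
extract local invariants from the Schwartz kernel of $(P-z)^{-\alpha}$. One
can restrict it to the diagonal $\Delta\subset M\times M$ for large
$\Re\alpha$, continue the resulting \emph{spectral zeta function density} in
$\alpha$, and take residues. Or one can fix $\alpha$, contract the kernel
towards $\Delta$ along an Euler vector field $X$, and record the coefficient
of the logarithm. The second construction is the \emph{dynamical residue}
$\res_X$ of Dang--Wrochna \cite{DW2}, recalled in \S\ref{ss:dyn}. It extends
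the Guillemin--Wodzicki residue density.

The main theorem of \cite{DW2} states that the dynamical residue is twice the
analytic one if $n$ is even and $\square_g$ has \emph{Feynman resolvent}.
This is a global microlocal property of $(P-z)^{-1}$, uniform in $z$. It has
been verified on ultrastatic spacetimes, on non-trapping scattering spaces
\cite{DW1,DVW,SK}, and on compactly supported perturbations of static
spacetimes \cite{WZ}. Ideally one would drop it altogether, and have the
theorem on every complete, globally hyperbolic spacetime on which $\square_g$
is essentially self-adjoint. We show that this is impossible. On the other
hand, we prove the theorem under explicit conditions on $g$ which the
counterexample misses only at an endpoint.

Let $M=\rr_t\times\Sigma$, and suppose that $dt$ and $\p_t$ are timelike. For
$\xi=\tau\,dt+\eta$ with $\eta\in T^*\Sigma$, set
\[
p(\xi)=g^{-1}(\xi,\xi),\qquad e(\xi)=p(\tau\,dt)-p(\eta).
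\]
The form $e$ is positive definite. Write $d\mathrm{vol}_g=\rho\,dt\,dy$, where
the density $dy$ on $\Sigma$ is chosen so that $\rho=1$ at $t=0$, and let
$\jap t=(1+t^2)^{1/2}$.

\begin{definition}\label{def:sv}
The spacetime $(M,g)$ is \emph{slowly varying} if the following hold.
\begin{itemize}
\item[(S1)] $p(dt)\leq C$, $|p|\leq Ce$, and the slice $\{t=0\}$ is complete.
\item[(S2)] For some $\theta\in[0,1)$ and all $k\in\nn$,
\[
|\p_t^{k+1}p|\leq C_k\jap t^{k\theta-1}e,\qquad
e(d\,\p_t^{k+1}\log\rho)^{1/2}\leq C_k\jap t^{(k+1)\theta-1}.
\]
\item[(S3)] There are smooth functions $B(t)>0$ and $\mu(t)$, with
$|B^{(k)}|\leq C_k\jap t^{-k}B$ and $|\mu^{(k)}|\leq C_k\jap t^{-k}$ for all
$k$, such that
\[
-t\,\p_tp\leq\frac{t\dot B}{B}\,e+\mu\,p\ \text{ for large }|t|,\qquad
\int_0^\infty\frac{dt}{B}=\int_{-\infty}^0\frac{dt}B=\infty .
\]
\end{itemize}
\end{definition}

Condition (S1) says that the lapse is bounded below and that the speed of the
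shift stays away from that of light. Condition (S3) says that frequencies
along light rays grow at most like $B$. It is automatic, with $B=\jap t$, if
$|t\p_tp|\leq ce$ for large $|t|$ and some $c<1$. The only spatial
derivative that is restricted is the gradient in (S2).

The class contains all stationary metrics satisfying (S1), for instance the
universal cover of anti-de Sitter space. It contains their long-range
perturbations, with $O(\jap t^{-\delta})$ symbolic decay in time and the
gradient bound in (S2). It also contains the cosmological metrics
$dt^2-\jap t^{2\nu}h$ for every $\nu\geq-1$ and every complete metric $h$.

Let $u_j$ be the Hadamard coefficients of $\square_g$, normalized as in
\cite{DW2}, so that $u_0(x,x)=1$ and $u_1(x,x)=-R_g(x)/6$. The main result
is the following.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be slowly varying, of any dimension $n\geq2$. Then $\square_g$ is
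essentially self-adjoint on $C_c^\infty(M)$. Let $P$ be its closure, let
$\Im z>0$, and let $Q$ be a properly supported classical pseudodifferential
operator of order $m\in\cc$.
\begin{enumerate}
\item For large $\Re\alpha$, the kernel of $Q(P-z)^{-\alpha}$ is continuous
near $\Delta$. Its restriction $\zeta_Q(\alpha)$ to $\Delta$ extends
meromorphically to $\cc$, with values in $C^\infty(M)$ and at most simple
poles, contained in $\frac12(n+m-\nn)$.
\item For every $\alpha\in\cc$ and every Euler vector field $X$, the
dynamical residue exists, and
\begin{equation}\label{eq:main}
\res_X\big(Q(P-z)^{-\alpha}\big)=2\res_{\alpha'=\alpha}\zeta_Q(\alpha').
\end{equation}
\item If $Q=1$, both sides vanish unless $\alpha=\frac n2-k$ with $k\in\nn$,
in which case they equal
\[
\frac{2i}{(4\pi)^{n/2}\,\Gamma(\frac n2-k)}
\sum_{j=0}^k\frac{z^{k-j}}{(k-j)!}\,u_j(x,x).
\]
\end{enumerate}
\end{theorem}

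The next theorem disproves the unconditional statement. It also shows that
the range $\theta<1$ is optimal.

\begin{theorem}\label{thm:counter}
There is a globally hyperbolic, geodesically complete metric on
$\rr\times\mathbb S^3$ which converges in $C^2$ to the Einstein static metric
as $t\to\pm\infty$, and which satisfies \textup{(S1)}, \textup{(S3)}, and the
bounds \textup{(S2)} with $\theta=1$. Its wave operator is essentially
self-adjoint. However, for every $\varepsilon>0$ and every integer $l\geq1$,
the kernel of $(P-i\varepsilon)^{-l}$ is unbounded near each point of
$\Delta\cap\{|t|<1\}$. Moreover, for a geodesic Euler vector field, the
Laplace transform that defines its dynamical residue at $s=0$ has no
meromorphic continuation across the line $\Re s=1$.
\end{theorem}

The integral condition in (S3) is optimal as well.

\begin{theorem}\label{thm:rw}
Let $g=dt^2-\sa(t)^2h$, where $(\Sigma,h)$ is a closed Riemannian manifold
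and $|\sa^{(k)}|\leq C_k\jap t^{-k}\sa$ for all $k$. Then \textup{(S1)} and
\textup{(S2)} hold, and the following are equivalent: \textup{(S3)} holds;
$g$ is null geodesically complete; $\square_g$ is essentially self-adjoint.
\end{theorem}

We do not claim that Definition \ref{def:sv} is necessary for a general
metric. For example, it excludes exponential expansion, about which we prove
nothing.

\subsection{Summary}
All global estimates are microlocal in $(t,\tau)$ only, and $\Sigma$ enters
through quadratic forms. This is why no spatial geometry is needed. The
calculus and an a priori estimate are set up in \S\ref{s:prelim}.

In \S\ref{s:comm} we fix $\gamma\in(\theta,1)$ and split the $(t,\tau)$-plane
along $|\tau|\simeq\jap t^\gamma$. At lower frequencies, $\Im z$ dominates
the commutator. At higher frequencies, the metric varies little over one
period, and (S3) provides an escape function. This gives self-adjointness and
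one-sided regularity of the resolvent. In \S\ref{s:had} we deduce that the
Hadamard parametrix approximates the resolvent, and in \S\ref{s:res} we prove
\eqref{eq:main}. Theorems \ref{thm:counter} and \ref{thm:rw} are proved in
\S\ref{s:opt}.

\subsection{Bibliographical remarks}
The zeta density and its comparison with a uniform Hadamard parametrix are
due to Dang--Wrochna \cite{DW1}, and \S\ref{s:had} follows their scheme. On
scattering spaces, Sadat Kyaee \cite{SK} recently computed the analytic
residues for $Q=1$ in all dimensions and signatures, using the Schwinger
representation that we also use. The meromorphic continuation for
differential $Q$ is in \cite[App.~A]{DW2}, where pseudodifferential $Q$ is
left open. The cancellation of poles behind \eqref{eq:main} is modelled on
the elliptic theory, see \cite{KV}.

Essential self-adjointness is known on static spacetimes
(Derezi\'nski--Siemssen \cite{DS}), on asymptotically Minkowski spacetimes
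(see Vasy \cite{V} and Jia--Molodyk--Sussman \cite{JMS}), and on short-range
asymptotically static spacetimes with compact $\Sigma$ (Nakamura--Taira
\cite{NT}). Our use of an incoming escape function followed by a bootstrap
comes from \cite{V,NT}. Some of these works allow metrics for which $dt$ or
$\p_t$ is not everywhere timelike, so they are not all special cases of
Theorem \ref{thm:main}.

Derezi\'nski conjectured essential self-adjointness for asymptotically static
spacetimes with general behaviour in space, see \cite[\S1.2]{WZ}. Theorem
\ref{thm:main} confirms this within Definition \ref{def:sv}. Wrochna--Zeitoun
\cite{WZ} conjectured uniform Feynman estimates in the same setting. We prove
the consequence of such estimates that matters for complex powers
(Proposition \ref{prop:had}), but not their wavefront set formulation.

Kami\'nski \cite{K} showed that completeness and global hyperbolicity do not
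imply essential self-adjointness. Zeitoun \cite{Z} points out that on
asymptotically de Sitter spaces the resolvent may fail to be Feynman, and
works with another inverse. The metric of Theorem \ref{thm:counter} is built
from resonant oscillations of Wigner--von Neumann type.

\section{Calculus in time and a priori estimate}\label{s:prelim}

\subsection{Notation}
In \S\S\ref{s:prelim}--\ref{s:res}, $(M,g)$ is slowly varying. Multiplication
by $\rho^{1/2}$ identifies $L^2(M,g)$ with $L^2(\rr;L^2(\Sigma,dy))$. We let
$D_t=-i\p_t$ act on the latter space, and we put $H^k=H^k(\rr;L^2(\Sigma))$.
Scalar products are linear in the first argument. The spectral parameter
ranges over a sector
\[
Z_\varepsilon=\{z\in\cc:\ \Im z\geq\varepsilon\jap z\},
\]
and the constants in $\lesssim$ and $O(\cdot)$ do not depend on
$z\in Z_\varepsilon$. Until self-adjointness is proved, $P$ stands for
$\square_g$ acting on distributions.

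\subsection{Symbols}\label{ss:symb}
Fix $\gamma\in(\theta,1)$ and a smooth even function $\ell\geq1$ with
$\ell(x)=|x|$ for $|x|\geq2$. Set
\[
\Lambda(t,\tau)=\jap t^\gamma\,\ell\big(\tau/\jap t^\gamma\big).
\]
Define the classes $S_0(m)\subset S(m)$ by the respective estimates
\[
\|\p_t^j\p_\tau^ka\|\lesssim m\jap t^{-j}\Lambda^{-k},\qquad
\|\p_t^j\p_\tau^ka\|\lesssim m\jap t^{j\theta}\Lambda^{-k}.
\]
Symbols in $S(m)$ may take values in bounded operators between Hilbert
spaces. Our weights $m$ are smooth, belong to $S_0(m)$, and lie between two
powers of $\Lambda$. We write $a^\w$ for the Weyl quantization in $t$.

The metric $\jap t^{2\theta}dt^2+\Lambda^{-2}d\tau^2$ is slowly varying and
temperate in H\"ormander's sense, because $\Lambda\geq\jap t^\gamma$. Its
Planck function is $\jap t^\theta/\Lambda\leq\Lambda^{\theta/\gamma-1}$. We
use the following facts \cite[Thms.~18.5.4, 18.6.3, 18.6.14]{H}.
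\begin{itemize}
\item Products have the usual expansion, and the $N$-th remainder gains
$(\jap t^\theta/\Lambda)^N$. Hence the class of a product, and its support
modulo Schwartz symbols, can be read off from the terms of the expansion.
\item Symbols in $S(1)$ give bounded operators on $L^2$.
\item Nonnegative symbols in $S(\Lambda\jap t^{-\theta})$ give operators that
are bounded below. This is the sharp G\aa rding inequality.
\end{itemize}
If $r\in S(m_1m_2)$ and $\chi\in S_0(1)$ equals $1$ near $\supp r$, the
elliptic parametrix construction gives
\begin{equation}\label{eq:factor}
r^\w=(m_2\chi)^\w\,\tilde r^\w\,(m_1\chi)^\w+r_\infty^\w,\qquad
\tilde r\in S(1),\quad r_\infty\text{ Schwartz}.
\end{equation}

\subsection{A moving frame}
Let $c_t=-p|_{T^*\Sigma}$. By (S1), this form is comparable to the dual of
the metric induced on the slice. Solve $\dot F=\frac12Fc_t^{-1}\dot c_t$ with
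$F(0)=1$. Then $\F=p(dt)^{1/2}\oplus F$ is an isometry from $(T^*M,e)$ onto
the time-independent bundle $\rr\oplus(T^*\Sigma,c_0)$.

Let $J$ and $J'$ be the matrices of $p$ and $\p_tp$ in this frame. Let $\Pi$
be the projection onto the first summand, and put $\Omega=\dot\F\F^{-1}$ and
$\mathbf n=\F dt$. The diagonal blocks of $J$ are $1$ and $-I$, so $J^{-1}$ is
bounded, and
\begin{equation}\label{eq:J}
J\Pi+\Pi J=I+J,\qquad J'=\dot J+\Omega^*J+J\Omega .
\end{equation}
We regard these matrices as multiplication operators on $L^2$ sections over
$\Sigma$. By (S1) and (S2),
\begin{equation}\label{eq:coef}
\begin{gathered}
J,\ \mathbf n\in S(1),\qquad
\F\,d\,\p_t\log\rho\in S(\jap t^{\theta-1}),\\
\dot J,\ J',\ \Omega,\ \dot{\mathbf n},\ \p_t\log\rho\in S(\jap t^{-1}).
\end{gathered}
\end{equation}
Integrating in $t$, we see that $(\F(t)\F(0)^{-1})^{\pm1}$ and
$\F(0)\,d\log\rho$ belong to $S(\jap t^C)$ for some $C$. The wave operator
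becomes
\[
P=-\D^*J\D,\qquad \D=-i\F\big(d-\tfrac12d\log\rho\big),\qquad
\Pi\D=\mathbf n\big(D_t+\tfrac i2\p_t\log\rho\big).
\]

For scalar $a\in S_0(m^2)$, the operator $a^\w$ commutes with the spatial
differential. Therefore
\[
\D a^\w=\F a^\w\F^{-1}\D+\tfrac i2\F[d\log\rho,a^\w]-i\mathbf n(\p_ta)^\w .
\]
Expanding the first two terms and using \eqref{eq:coef}, we get
\begin{equation}\label{eq:Da}
\D a^\w=(a+i\Omega\,\p_\tau a+r)^\w\D-i\mathbf n(\p_ta)^\w+r'^\w,
\end{equation}
where $r\in S(m^2\jap t^{\theta-1}\Lambda^{-2})$ and
$r'\in S(m^2\jap t^{\theta-1}\Lambda^{-1})$.

\subsection{The a priori estimate}
The next lemma is the only place, together with \eqref{eq:pair} below, where
completeness is used.

\begin{lemma}\label{lem:apriori}
If $u,f\in L^2$, $z\in Z_\varepsilon$ and $(P-z)u=f$, then
$\|\D u\|_{H^{-1}}\lesssim\|u\|+\|f\|$.
\end{lemma}

\begin{proof}
Let $L=P+C(D_t^2+1)$ and $\|v\|_1^2=\|v\|^2+\|D_tv\|^2+\|\D v\|^2$. For large
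$C$, \eqref{eq:J} gives $\jap{Lv,v}\simeq\|v\|_1^2$ on $C_c^\infty(M)$. Hence
$|\jap{(L-\bar z)v,v}|\gtrsim\|v\|_1^2$.

On $L^2(M,g)$, the operator $L$ is a weighted Laplacian plus a bounded
potential. Its principal symbol is comparable to $\tau^2+c_t(\eta)$, and
$c_t\lesssim\jap t^Cc_0$, so the underlying Riemannian metric is complete.
Thus $L$ is essentially self-adjoint \cite{C}.

By \eqref{eq:coef}, $\|[D_t,\D]v\|\lesssim\|v\|_1$, and the form $[D_t,L]$ is
bounded for $\|\cdot\|_1$. Applying coercivity to $D_tv$, we find
\begin{equation}\label{eq:Dtv}
\|D_tv\|_1^2\lesssim|\jap{(L-\bar z)v,D_t^2v}|+\|v\|_1^2 .
\end{equation}
In particular $\|D_tv\|_1\lesssim\|(L-\bar z)v\|$. By density,
\eqref{eq:Dtv} and the identity
\[
\jap{u,(L-\bar z)v}=\jap{f,v}+C\jap{u,(D_t^2+1)v}
\]
extend from $C_c^\infty(M)$ to the domain of the closure of $L$.

Take $v=(L-\bar z)^{-1}\D^*\Phi$ with $\Phi$ a test section. Then
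$\|v\|_1\lesssim\|\Phi\|$ and
\[
|\jap{\D^*\Phi,D_t^2v}|=|\jap{D_t\D^*\Phi,D_tv}|
\lesssim\|\Phi\|_{H^1}\|D_tv\|_1 .
\]
So \eqref{eq:Dtv} gives $\|D_t^2v\|\lesssim\|\Phi\|_{H^1}$. It follows that
$|\jap{u,\D^*\Phi}|\lesssim(\|u\|+\|f\|)\|\Phi\|_{H^1}$.
\end{proof}

Let $u,f$ be as in the lemma and let $a\in C_c^\infty(\rr^2)$ be real. By
\eqref{eq:Da}, both $v=a^\w u$ and $\D v$ are Schwartz functions of $t$ with
values in $L^2$. We can approximate $v$ by test functions, with $v$ and
$\D v$ converging in this sense. To do so, use cutoffs on the complete
manifold $\Sigma$ whose gradients tend to zero uniformly, cut off in $t$, and
mollify. Consequently
\begin{equation}\label{eq:pair}
\jap{f,a^\w u}=-\jap{J\D u,\D a^\w u}-z\jap{u,a^\w u}.
\end{equation}

\section{Self-adjointness and resolvent estimates}\label{s:comm}

\subsection{The commutator identity}
Let $u,f,z$ be as in Lemma \ref{lem:apriori}, and put $U=\D u$ and
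$\varpi=\jap t^{\gamma-1}$. An \emph{error of weight $m$} is a finite sum of
real and imaginary parts of expressions
\begin{equation}\label{eq:err}
\jap{r_1^\w U,U}+\jap{r_2^\w U,u}+(1+|\Re z|)\jap{r_3^\w u,u}+\jap{r_4^\w f,u},
\end{equation}
where
\[
r_1\in S(m^2\varpi\Lambda^{-2}),\quad r_2\in S(m^2\varpi\Lambda^{-1}),\quad
r_3\in S(m^2\Lambda^{-1}),\quad r_4\in S(m^2).
\]
We write $\equiv$ for equality modulo such errors. When the symbols in a
computation range over bounded sets, so do the $r_i$. Modulo Schwartz
symbols, the $r_i$ are supported where those symbols are. By Lemma
\ref{lem:apriori}, an error $\mathcal R$ of weight $1$ satisfies
\begin{equation}\label{eq:err1}
|\mathcal R|\lesssim(1+|\Re z|)\|u\|^2+\|f\|^2 .
\end{equation}

Let $\omega$ be a smooth function of $\tau/\jap t^\gamma$ with
$0\leq\omega\leq1$, equal to $0$ for $|\tau|\leq3\jap t^\gamma$ and to $1$ for
$|\tau|\geq4\jap t^\gamma$. Define the matrix-valued derivation
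\[
\HH a=\p_ta\,I-\tau\,\p_\tau a\,J'.
\]

\begin{lemma}\label{lem:comm}
Let $a\in S_0(m^2)$ and $\beta\in S_0(m^2\Lambda^{-1})$ be real and compactly
supported. Then
\begin{gather}
\jap{(\beta J)^\w U,U}\equiv0,\label{eq:re}\\
\Im z\,\jap{a^\w u,u}+\Big\langle\Big(\frac{\omega}{2\tau}\HH a\Big)^\w U,U
\Big\rangle\equiv0 .\label{eq:im}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:re}, take the real part of \eqref{eq:pair} with $\beta$ in
place of $a$. Every term of \eqref{eq:Da} other than $\beta^\w\D$ produces an
error.

For \eqref{eq:im}, take the imaginary part of \eqref{eq:pair}. By
\eqref{eq:Da} and \eqref{eq:J},
\[
\Im\jap{JU,\D a^\w u}\equiv-\tfrac12\jap{(\p_\tau a\,J')^\w U,U}
+\Re\jap{JU,\mathbf n(\p_ta)^\w u}.
\]
Here we used that $[a^\w,J]$ has leading symbol $-i\dot J\p_\tau a$. On
$\supp(1-\omega)$ we have $\jap t^{-1}\lesssim\varpi\Lambda^{-1}$. We may
therefore insert $\omega$ in both symbols, at the cost of an error.

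Put $\beta=\omega\,\p_ta/\tau$. The formula for $\Pi\D$ shows that
$\mathbf n(\omega\p_ta)^\w-\beta^\w\Pi\D$ has its symbol in
$S(m^2\jap t^{-2}\Lambda^{-1})$. Hence, by \eqref{eq:J} and \eqref{eq:re},
\[
\Re\jap{JU,\mathbf n(\omega\p_ta)^\w u}
\equiv\tfrac12\jap{(\beta(I+J))^\w U,U}\equiv\tfrac12\jap{\beta^\w U,U}.
\qedhere
\]
\end{proof}

\subsection{The escape function}
Since $J'=O(\jap t^{-1})$, condition (S3) lets us choose a positive function
$B_+(t)$ and a function $\mu_+(t)\in S_0(\jap t^{-1})$ such that
\begin{equation}\label{eq:Bplus}
-J'\leq\frac{\dot B_+}{B_+}\,I+\mu_+J\qquad\text{for all }t\in\rr .
\end{equation}
Indeed, take $(\dot B_+/B_+,\mu_+)$ equal to $(\dot B/B,\mu/t)$ for $t\gg0$,
equal to $(C\jap t^{-1},0)$ for $t$ below a large constant, and a convex
combination in between. Then $B_+\simeq B$ for $t\geq0$, and $B_+\to0$ as
$t\to-\infty$.

Fix a smooth nonincreasing function $\chi_0$, equal to $1$ on $(-\infty,1]$
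and to $0$ on $[2,\infty)$. For $\lambda,T\geq1$ set
\[
\kappa_{\lambda,T}=\psi_T(t)\,\chi_0\Big(\frac{\Lambda}{\lambda B_+}\Big),
\qquad\psi_T(t)=\chi_0\Big(\frac1T\int_0^t\frac{dt'}{B_+(t')}\Big).
\]
The divergence of the integral in (S3) makes $\kappa_{\lambda,T}$ compactly
supported. On $\supp\dot\psi_T$ we have
$\jap t/B_+\lesssim\int_0^tB_+^{-1}\leq2T$. Thus the $\kappa_{\lambda,T}$ are
bounded in $S_0(1)$. They tend to $1$ locally as $T,\lambda\to\infty$.

\begin{lemma}\label{lem:escape}
Let $c\geq0$, and let $b_0\geq0$ range over a bounded subset of $S_0(m)$.
Suppose that each $b_0$ belongs to $S_0(1)$, vanishes for
$\tau\leq-3\jap t^\gamma$, and satisfies
\[
\HH b_0\geq c\jap t^{-2}b_0\,I\qquad\text{for }\tau\geq3\jap t^\gamma .
\]
Let $\chi\in S_0(1)$ be real and equal to $1$ near $\supp b_0$, and put
$a=(b_0\kappa_{\lambda,T})^2$. Then
\[
\Im z\,\jap{a^\w u,u}+c\,\jap{(a\jap t^{-2}\Lambda^{-1})^\w U,U}
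\leq\mathcal R+C_{b_0,\lambda}T^{-1}(\|u\|+\|f\|)^2,
\]
where $\mathcal R$ is an error of weight $m$ supported in $\supp\chi$,
uniformly in $b_0,\lambda,T$.
\end{lemma}

\begin{proof}
On $\supp(\omega a)$ we have $\tau=\Lambda$. There, with
$x=\Lambda/(\lambda B_+)$, inequality \eqref{eq:Bplus} gives
\[
\HH\log x=-\frac{\dot B_+}{B_+}I-J'\leq\mu_+J,\qquad\text{so}\qquad
\HH\big(\chi_0(x)^2\big)\geq x(\chi_0^2)'(x)\,\mu_+J .
\]
By the Leibniz rule,
\[
\frac\omega{2\tau}\HH a=c\,\omega a\jap t^{-2}\Lambda^{-1}I+\mathbf c+\beta J
+\frac{\omega}{2\tau}\,b_0^2\,\chi_0(x)^2\,\p_t(\psi_T^2)\,I .
\]
Here $\beta$ is real and bounded in $S_0(m^2\Lambda^{-1})$, while
$\mathbf c\geq0$ is bounded in $S(m^2\jap t^{-1}\Lambda^{-1})$. We insert
this into \eqref{eq:im} and treat the four terms in turn.

Removing $\omega$ from the first term costs an error.

For the second term, put $\tilde m=m\jap t^{(\theta-1)/2}\Lambda^{-1}$. Then
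$\mathbf c/\tilde m^2\in S(\Lambda\jap t^{-\theta})$, and $\mathbf c^\w$
differs from $(\tilde m\chi)^\w(\mathbf c/\tilde m^2)^\w(\tilde m\chi)^\w$ by
an operator with symbol in $S(\tilde m^2)$. Since
$\tilde m^2\leq m^2\varpi\Lambda^{-2}$, the sharp G\aa rding inequality bounds
$\jap{\mathbf c^\w U,U}$ from below by an error.

The third term is an error by \eqref{eq:re}.

Finally, $\p_t(\psi_T^2)$ carries the factor $(TB_+)^{-1}$, and
$B_+^{-1}\leq2\lambda\Lambda^{-1}$ on $\supp\chi_0(x)$. For fixed $b_0$ and
$\lambda$, the last term is therefore $O(T^{-1})$ in $S(\Lambda^{-2})$, and
Lemma \ref{lem:apriori} applies.
\end{proof}

\subsection{Essential self-adjointness}
The reflection $t\mapsto-t$ preserves Definition \ref{def:sv} and changes the
sign of $\tau$. Each estimate for positive $\tau$ thus has a mirror image.

\begin{proposition}\label{prop:esa}
The operator $\square_g$ is essentially self-adjoint on $C_c^\infty(M)$.
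\end{proposition}

\begin{proof}
Let $u\in L^2$ and $(P-z)u=0$, with $\Re z=0$ and $\Im z\geq1$. Choose a
smooth function $\chi_+\geq0$, equal to $1$ on $[1,\infty)$, with
$\chi_+(x)^2+\chi_+(-x)^2=1$. Apply Lemma \ref{lem:escape} with $m=\chi=1$,
$c=0$ and $b_0=\chi_+(\tau/\jap t^\gamma)$. Let $T\to\infty$ and then
$\lambda\to\infty$. By \eqref{eq:err1},
\[
\Im z\,\jap{(b_0^2)^\w u,u}\leq C\|u\|^2,
\]
with $C$ independent of $z$. Adding the mirror image of this inequality gives
$\Im z\,\|u\|^2\leq C'\|u\|^2$. So $u=0$ when $\Im z>C'$. As $P$ has real
coefficients, both deficiency indices vanish.
\end{proof}

\subsection{One-sided regularity}
From now on $P$ is self-adjoint and $R(z)=(P-z)^{-1}$. By a \emph{cutoff} we
mean a symbol $\chi=\chi_1(t)\chi_2(\tau/\jap t^\gamma)$, where the $\chi_i$
are smooth and nondecreasing with values in $[0,1]$, the function $\chi_1$
equals $0$ near $-\infty$ and $1$ near $+\infty$, and $\chi_2$ equals $0$ on
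$(-\infty,-3]$ and $1$ on $[-1,\infty)$. We write $\chi\prec\chi'$ if
$\chi_i'=1$ near $\supp\chi_i$ for $i=1,2$.

\begin{proposition}\label{prop:prop}
Let $\chi\prec\chi'$ be cutoffs. For every $k$ there is $l$ such that
\[
\|(\Lambda^k\chi)^\w R(z)f\|\lesssim\|(\Lambda^l\chi')^\w f\|+\|f\|,
\qquad f\in L^2,\quad z\in Z_\varepsilon .
\]
\end{proposition}

\begin{proof}
Let $u=R(z)f$. Then $|z|\|u\|+\|U\|_{H^{-1}}\lesssim\|f\|$.

\step{1} We introduce the norms for the induction. Put
\[
\varkappa=(\Lambda^{-2}+\jap t^{-2}\Lambda^{-1})^{1/2},\qquad
\mathcal N(b)=|z|\,\|b^\w u\|^2+\|(\varkappa b)^\w U\|^2 .
\]
Let $\delta=(1-\gamma)/8$. Considering separately the cases
$\jap t\geq\Lambda^{1/4}$ and $\jap t\leq\Lambda^{1/4}$, we find
$\varpi\Lambda^{-1}\leq\Lambda^{-2\delta}\varkappa$. Let $\mathcal R$ be an
error of weight $m$ supported in the support of a cutoff $\tilde\chi$, let
$\tilde\chi\prec\chi''\prec\chi'$, and let $m'\gtrsim\Lambda^{-\delta}m$ be a
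weight. Then \eqref{eq:factor} gives, for large $l$,
\begin{equation}\label{eq:err2}
|\mathcal R|\lesssim\mathcal N(m'\chi'')+\|(\Lambda^l\chi')^\w f\|^2+\|f\|^2 .
\end{equation}
This bound remains true if $1+|\Re z|$ is replaced by $|z|$ in
\eqref{eq:err}. We allow this replacement for the rest of the proof. Errors
of weight $1$ are still $O(\|f\|^2)$.

\step{2} Let $\Lambda_1=\Lambda e^{C\operatorname{arsinh}t}$, with $C$ so
large that $C\jap t^{-1}I-J'\geq0$. Then $\HH\Lambda_1\geq0$ for
$\tau\geq3\jap t^\gamma$. For $s\geq0$ put
\[
m_s=e^{\arctan t}\Lambda_1^s,\qquad
b_0=\chi\,e^{\arctan t}\,(\Lambda_1^{-1}+\lambda^{-1})^{-s},\qquad
b=b_0\kappa_{\lambda,T}.
\]
Lemma \ref{lem:escape} applies with $m=m_s$ and $c=1$. Since
$\|b^\w u\|^2$ differs from $\jap{(b^2)^\w u,u}$ by a term of type $r_3$, it
bounds
\[
|z|\,\|b^\w u\|^2+\|(b\jap t^{-1}\Lambda^{-1/2})^\w U\|^2
\]
by errors and $C_\lambda T^{-1}\|f\|^2$.

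It remains to control $Y=(b\Lambda^{-1})^\w U$. By \eqref{eq:J},
\[
\|Y\|^2=-\jap{JY,Y}+2\Re\jap{JY,\Pi Y}.
\]
The term $\jap{JY,Y}$ is an error, by \eqref{eq:re} with
$\beta=b^2\Lambda^{-2}$. The formula for $\Pi\D$ shows that $\|\Pi Y\|^2$ is
at most $C\|b^\w u\|^2$ plus an error. Hence
\begin{equation}\label{eq:Nb}
\mathcal N(b)\lesssim|\mathcal R|+C_\lambda T^{-1}\|f\|^2,
\end{equation}
where $\mathcal R$ is an error of weight $m_s$, supported in any prescribed
cutoff $\tilde\chi\succ\chi$.

\step{3} We claim that for every $s\geq0$ and every cutoff $\chi\prec\chi'$,
\[
\mathcal N(m_s\chi)\lesssim\|(\Lambda^l\chi')^\w f\|^2+\|f\|^2
\qquad\text{for some }l .
\]
As $T\to\infty$ and then $\lambda\to\infty$, the operators $b^\w$ converge
weakly to $(m_s\chi)^\w$ on tempered distributions. It is therefore enough to
bound $\mathcal R$ in \eqref{eq:Nb}, uniformly in $\lambda$ and $T$.

For $s=0$, we have $\mathcal R=O(\|f\|^2)$. Choose $s_0>0$ with
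$\Lambda_1^{s_0}\lesssim\Lambda^\delta$. Then \eqref{eq:err2} with
$m'=m_s$ takes the claim from $s$ to any value in $[s,s+s_0]$. This proves
the claim. Since $m_k\gtrsim\Lambda^k$ on the support of any cutoff, the
proposition follows.
\end{proof}

Let $E_\pm$ be the spectral projections of $D_t$ onto $\pm(0,\infty)$.

\begin{corollary}\label{cor:reg}
Let $\phi\in C_c^\infty(\rr)$ and let $I$ be a compact interval. For every
$k$ there is $l$ such that, for $z\in Z_\varepsilon$ and $f\in L^2$ supported
in $I\times\Sigma$,
\begin{equation}\label{eq:reg1}
\|E_\pm\phi R(z)f\|_{H^k}\lesssim\|E_\pm f\|_{H^l}+\|f\| .
\end{equation}
If $\pm(t-t')>0$ for all $t\in\supp\phi$ and $t'\in I$, then
\begin{equation}\label{eq:reg2}
\|E_\pm\phi R(z)f\|_{H^k}\lesssim\|f\| .
\end{equation}
\end{corollary}

\begin{proof}
By reflection we may take the upper sign. Apply Proposition \ref{prop:prop}
with $\chi_1=1$ near $\supp\phi$. Over a compact time interval, our calculus
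is the standard one, and $\chi_2$ differs from the indicator function of
$\{\tau>0\}$ only for bounded $\tau$. This gives \eqref{eq:reg1}. For
\eqref{eq:reg2}, choose in addition $\chi_1'=0$ near $I$.
\end{proof}

\section{The Hadamard parametrix}\label{s:had}

\subsection{The local construction}
Let $\mathcal O$ be a small convex neighbourhood of $x_0\in M$. For
$x,x'\in\mathcal O$, write $x=\exp_{x'}v$, where $v\in\rr^n$ is expressed in
a smooth orthonormal frame. Put $\q(v)=-v_0^2+v_1^2+\dots+v_{n-1}^2$ and
$\sigma(x,x')=\q(v)$. Define
\[
G_\alpha(z,v)=(2\pi)^{-n}\int e^{iv\cdot\xi}\,(\q(\xi)-z)^{-\alpha}\,d\xi,
\]
where the argument of $\q-z$ lies in $(-\pi,0)$. For $\Re\alpha>0$, the
Fresnel integral gives, in the sense of distributions,
\begin{equation}\label{eq:schw}
G_\alpha(z,v)=\frac{i\,e^{i\pi\alpha/2}}{\Gamma(\alpha)}\int_0^\infty
s^{\alpha-1}(4\pi is)^{-n/2}\,e^{isz}\,e^{i\q(v)/4s}\,ds .
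\end{equation}
The Hadamard coefficients $u_j\in C^\infty(\mathcal O\times\mathcal O)$ solve
transport equations which ensure that
\begin{equation}\label{eq:HN}
H_N(z)=\sum_{j=0}^Nj!\,u_jG_{j+1}(z)\quad\text{satisfies}\quad
(P_x-z)H_N=\delta_\Delta+N!\,(P_xu_N)\,G_{N+1}.
\end{equation}
This holds in every dimension; see \cite[\S17.4]{H}, \cite{DW1} and
\cite{SK}. Kernels are taken with respect to $d\mathrm{vol}_g$.

\subsection{Comparison with the resolvent}

\begin{proposition}\label{prop:had}
Each $x_0\in M$ has a neighbourhood $V$ such that, for every $k$ and all
sufficiently large $N$,
\[
R(z)-H_N(z)=O(|z|^{-k})\quad\text{in }C^k(V\times V),\qquad z\in Z_\varepsilon .
\]
\end{proposition}

\begin{proof}
\step{1} Let $\chi\in C_c^\infty(\mathcal O)$ equal $1$ near $x_0$. On test
functions supported near $x_0$, \eqref{eq:HN} gives
\[
R(z)-\chi H_N(z)=-R(z)(W_1+W_2),
\]
where $W_1=N!\,\chi(P_xu_N)G_{N+1}$ and, by \eqref{eq:schw},
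\[
W_2=[P,\chi]H_N=\int_0^\infty e^{isz}e^{i\sigma/4s}\,w_s(x,x')\,ds .
\]
The amplitude $w_s$ is a finite sum of powers of $s$ times smooth functions
supported in $\{x\in\supp d\chi\}$.

Suppose that $x\neq x_0$ lies in the causal future (upper sign) or past
(lower sign) of $x_0$. Since $dt$ and $\p_t$ are timelike, we have
$\pm(t(x)-t(x_0))>0$ and $\pm\p_t\sigma(x,x_0)<0$, the derivative acting on
$x$. At all other points $x\neq x_0$ we have $\sigma(x,x_0)>0$. By
compactness there are $c>0$, a neighbourhood $V'$ of $x_0$, and a partition
of unity in $x$ which splits $W_2$ as $W_0+W_++W_-$, such that for $x'\in V'$
\[
\sigma\geq c\ \text{ on }\supp W_0,\qquad
\pm(t(x)-t(x_0))\geq c\ \text{ and }\ \pm\p_t\sigma\leq-c\ \text{ on }\supp W_\pm .
\]
Choose $\phi\in C_c^\infty(\rr)$ supported in $|t-t(x_0)|<c$ and equal to $1$
near $t(x_0)$. Shrink $V'$ so that $\phi=\chi=1$ on it.

We show in Steps 2 and 3 that, for every $j$ and all large $N$,
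\begin{equation}\label{eq:good}
\|\phi R(z)\,\p_{x'}^\beta W(\cdot,x')\|_{H^j}=O(|z|^{-j}),\qquad
|\beta|\leq j,\quad x'\in V',
\end{equation}
for each of $W=W_1,W_0,W_\pm$.

\step{2} By \eqref{eq:schw}, for every $l$ we have $W_1=O(|z|^{-l})$ in $C^l$
once $N$ is large. For $W_0$, rotate the integration ray to
$e^{-i\vartheta}\rr_+$ with $\vartheta>0$ small. The exponentials are then
bounded by $e^{-c'(|s||z|+1/|s|)}$, so $W_0=O(|z|^{-\infty})$ in $C^\infty$.
In both cases \eqref{eq:good} follows from \eqref{eq:reg1}.

\step{3} Consider $W_+$; the case of $W_-$ is its mirror image. Let $f_s$ be
$\p_{x'}^\beta$ of the corresponding part of $e^{i\sigma/4s}w_s$, viewed as a
function of $x$. Its time frequency $\p_t\sigma/4s$ is at most $-c/4s$.
Integration by parts in $t$ shows that for $s\leq1$ and every $l$,
\[
\|f_s\|\lesssim s^{-C},\qquad\|E_+f_s\|_{H^l}\lesssim1,\qquad
\|f_s\|_{H^{-l}}\lesssim s^{l-C},
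\]
with $C$ independent of $l$. The support of $\phi$ precedes that of $f_s$. We
use \eqref{eq:reg1} for $E_+$ and \eqref{eq:reg2} for $E_-$, and obtain
\[
\|\phi R(z)f_s\|_{H^j}\lesssim s^{-C}\qquad\text{for every }j .
\]
On the other hand, $R(z)^*$ is the complex conjugate of $R(z)$. By duality,
\eqref{eq:reg1} provides for each $l$ an $l'$ such that
\[
\|\phi R(z)f_s\|_{H^{-l'}}\lesssim\|f_s\|_{H^{-l}}\lesssim s^{l-C}.
\]
The inequality $\|\cdot\|_{H^j}^2\leq\|\cdot\|_{H^{-l'}}\|\cdot\|_{H^{2j+l'}}$
now gives $\|\phi R(z)f_s\|_{H^j}=O(s^\infty)$ as $s\to0$. For $s\geq1$ this
norm grows at most polynomially, by \eqref{eq:reg1}. Integrating against
$e^{isz}$ yields \eqref{eq:good}.

It is legitimate to apply $R(z)$ under the integral. Indeed
$d_{x'}\sigma\neq0$ off the diagonal, so after testing in $x'$ the integrand
is $O(s^\infty)$ in $L^2$.

\step{4} The kernel $K=R(z)-H_N(z)$ solves $(P_x-z)K=-W_1$ on $V'\times V'$.
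The symbols $p$ and $\tau$ have no common zero with $\xi\neq0$. Hence the
system $(P^j,D_t^{2j})$ is elliptic, and for $V\Subset V'$,
\begin{equation}\label{eq:ell}
\|\varphi\|_{H^{2j}(V)}\lesssim\|P^j\varphi\|_{L^2(V')}
+\|D_t^{2j}\varphi\|_{L^2(V')}+\|\varphi\|_{L^2(V')},
\end{equation}
with the full Sobolev norm on the left. Apply this to
$\varphi=\p_{x'}^\beta K(\cdot,x')$. Computing $P^j\varphi$ from the equation
costs a factor $|z|^j$, which is absorbed by using \eqref{eq:good} with a
larger index. Sobolev embedding completes the proof.
\end{proof}

\subsection{Complex powers}
Write $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$.

\begin{corollary}\label{cor:pow}
Let $\Im z>0$. For every $k$ and all sufficiently large $N$,
\begin{equation}\label{eq:pow}
(P-z)^{-\alpha}=\sum_{j=0}^N(\alpha)_j\,u_jG_{\alpha+j}(z)+R_N(\alpha)
\quad\text{on }V\times V,
\end{equation}
where $R_N$ is holomorphic in $\Re\alpha>-k$ with values in $C^k(V\times V)$.
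Moreover, $(P-z)^{-\alpha}$ is an entire family of continuous maps
$C_c^\infty(M)\to C^\infty(M)$.
\end{corollary}

\begin{proof}
Let $\mathcal C$ be the suitably oriented boundary of a thin half-strip around
the ray $z+i[0,\infty)$. It lies in some $Z_\varepsilon$. For $\Re\alpha>0$,
\[
(P-z)^{-\alpha}=\frac1{2\pi i}\int_{\mathcal C}(z'-z)^{-\alpha}R(z')\,dz'.
\]
By Cauchy's formula, the same integral sends $j!\,G_{j+1}(z')$ to
$(\alpha)_jG_{\alpha+j}(z)$. Proposition \ref{prop:had} gives
\eqref{eq:pow}, and the identity extends to $\Re\alpha>-k$ by analytic
continuation.

For $\varphi\in C_c^\infty(M)$ we have
$R(z')\varphi=(R(z')P\varphi-\varphi)/z'$. By \eqref{eq:reg1}, this is
$O(|z'|^{-1})$ in every $H^k$, locally in $t$. So $(P-z)^{-\alpha}\varphi$ is
smooth in $t$ for $\Re\alpha>0$. It also lies in the domain of every $P^j$,
hence is smooth by \eqref{eq:ell}. For the remaining $\alpha$, write
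$(P-z)^{-\alpha}=(P-z)^{-\alpha-j}(P-z)^j$.
\end{proof}

\section{Analytic and dynamical residues}\label{s:res}

\subsection{The dynamical residue}\label{ss:dyn}
We recall the definitions from \cite[\S2]{DW2}. Let $\mathcal I$ be the ideal
of smooth functions vanishing on $\Delta$. An \emph{Euler vector field} is a
vector field $X$ defined near $\Delta$, tangent to the fibres of the first
projection, such that $Xf-f\in\mathcal I^2$ for all $f\in\mathcal I$. By
\cite[\S2.2]{DW2}, near each point of $\Delta$ there are coordinates $(x,h)$
in which $\Delta=\{h=0\}$ and $X=h\cdot\p_h$.

Let $\Phi_\lambda=e^{(\log\lambda)X}$ for $0<\lambda\leq1$. For a
distribution $K$ near $\Delta$, consider the Laplace transform along the
flow,
\[
\mathfrak L_sK=\int_0^1\lambda^{s-1}\,\Phi_\lambda^*K\,d\lambda,
\qquad\Re s\gg0 .
\]
If it continues meromorphically, let $\Pi_0K$ be its residue at $s=0$. The
dynamical residue is\footnote{The definition in \cite{DW2} is written without
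the minus sign. The sign is needed for agreement with the
Guillemin--Wodzicki density: an operator of order $-n$ with residue density
$c$ has the logarithmic singularity $-c\log|h|$.}
\[
\res_XK=-(X\Pi_0K)|_\Delta,
\]
provided that the restriction exists. Since
$X\mathfrak L_sK=K-s\mathfrak L_sK$, the distribution $-X\Pi_0K$ is the
coefficient of $s^{-2}$ in $\mathfrak L_sK$.

\subsection{Homogeneous expansion of the kernel}
Let $\mathcal K_\alpha$ be the kernel of $Q(P-z)^{-\alpha}$. We work near
$(x_0,x_0)$ in the coordinates $(x',v)$, and we put
$d_l(\alpha)=2\alpha-n-m+l$.

\begin{lemma}\label{lem:hom}
For every $k$ there is $L$ such that, for $\Re\alpha>-k$,
\begin{equation}\label{eq:hom}
\mathcal K_\alpha(x',v)=\sum_{l=0}^LS_{l,\alpha}(x',v,v)+r_\alpha(x',v),
\end{equation}
with the following properties.
\begin{enumerate}
\item $S_{l,\alpha}(x',w,\cdot)$ is a tempered distribution, homogeneous of
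degree $d_l(\alpha)$ and smooth in the parameters $(x',w)$. It is meromorphic
in $\alpha$, with simple poles where $d_l(\alpha)\in\nn$. The residues are
homogeneous polynomials of degree $d_l(\alpha)$.
\item $r_\alpha$ is meromorphic with values in $C^k$, and its poles are
simple.
\item For large $\Re\alpha$, $\mathcal K_\alpha$ is continuous and
$\mathcal K_\alpha(x',0)=r_\alpha(x',0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1} Let $\chi\in C_c^\infty(V)$ equal $1$ near $x_0$. For $x$ near
$x_0$, the operator $Q(1-\chi)$ has a smooth, compactly supported kernel.
Since $(P-z)^{-\alpha}$ equals its transpose, Corollary \ref{cor:pow} shows
that $Q(1-\chi)(P-z)^{-\alpha}$ has a smooth kernel there, entire in
$\alpha$.

Let $q_j(x',w,\xi)$ be the left symbol of $Q\circ\chi u_j(\cdot,x')$ in the
normal coordinates $w$ centred at $x'$. It is classical, with homogeneous
components $q_{j,m-i}$. Write $\mathcal F^{-1}$ for the inverse Fourier
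transform from $\xi$ to $v$. By \eqref{eq:pow} with $N$ large,
$\mathcal K_\alpha$ equals
\[
\sum_{j=0}^N(\alpha)_j\,\mathcal F^{-1}\big(q_j\,(\q-z)^{-\alpha-j}\big)
\Big|_{w=v}
\]
modulo a holomorphic function of $\Re\alpha>-k$ with values in $C^k$.

\step{2} Let $\psi(\xi)$ be radial, equal to $0$ near $0$ and to $1$ near
infinity. Let $q$ be a symbol of real order $m'$ and let $0\leq\vartheta\leq1$.
We claim that
\begin{equation}\label{eq:Ck}
\mathcal F^{-1}\big(\psi q\,(\q-\vartheta z-i0)^{-\alpha}\big)\in C^k
\quad\text{if}\quad\min(\Re\alpha,2\Re\alpha)>m'+n+k+2,
\end{equation}
uniformly in $\vartheta$ and holomorphically in $\alpha$.

On an annulus, $\q$ is a submersion. There the distributions
$(\q-\vartheta z-i0)^{-\alpha}$ are bounded as distributions of order at most
$\max(\Re\alpha,0)+2$. After rescaling, the dyadic piece $|\xi|\simeq2^\nu$
therefore has $C^k$ norm
\[
O\big(2^{\nu(n+m'-2\Re\alpha)}\,2^{\nu(k+\max(\Re\alpha,0)+2)}\big).
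\]
Summing over $\nu$ proves \eqref{eq:Ck}.

\step{3} Expand each $q_j$ into homogeneous components, and expand
$(\q-\vartheta z)^{-\alpha-j}$ by Taylor's formula at $\vartheta=0$. The
terms of degree $m-2\alpha-l$ add up to the distribution
\begin{equation}\label{eq:al}
a_{l,\alpha}=\sum_{i+2j+2r=l}\frac{(\alpha)_{j+r}\,z^r}{r!}\,q_{j,m-i}\,
(\q-i0)^{-\alpha-j-r}\qquad\text{on }\rr^n\setminus\{0\}.
\end{equation}
By \eqref{eq:Ck}, for large $L$ the kernel $\mathcal K_\alpha$ equals
$\sum_{l\leq L}\mathcal F^{-1}(\psi a_{l,\alpha})|_{w=v}$ modulo a holomorphic
$C^k$-valued function.

The homogeneous extension of $a_{l,\alpha}$ to $\rr^n$ is given by
\[
\jap{\dot a_{l,\alpha},\varphi}=\int_0^\infty\varrho^{-d_l(\alpha)-1}
\jap{a_{l,\alpha}|_{\mathbb S^{n-1}},\varphi(\varrho\,\cdot)}\,d\varrho .
\]
By Taylor expansion of $\varphi$ at $0$, it is meromorphic in $\alpha$. The
poles are simple, lie where $d_l(\alpha)\in\nn$, and have derivatives of
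$\delta_0$ of order $d_l(\alpha)$ as residues. Set
$S_{l,\alpha}=\mathcal F^{-1}\dot a_{l,\alpha}$. Then
\begin{equation}\label{eq:Sl}
\mathcal F^{-1}(\psi a_{l,\alpha})=S_{l,\alpha}
-\mathcal F^{-1}\big((1-\psi)\dot a_{l,\alpha}\big),
\end{equation}
and the last term is smooth. This proves (1) and (2).

For large $\Re\alpha$, \eqref{eq:Ck} shows that $\mathcal K_\alpha$ is
continuous, and so is $S_{l,\alpha}$ away from its poles. A continuous
function that is homogeneous of a degree with positive real part vanishes at
$0$. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Essential self-adjointness is Proposition \ref{prop:esa}.

By Lemma \ref{lem:hom}, $\zeta_Q(\alpha)=r_\alpha|_\Delta$ continues
meromorphically. It is smooth on $M$ because $k$ is arbitrary. As
$\mathcal K_\alpha$ is holomorphic, the poles in \eqref{eq:hom} cancel:
\begin{equation}\label{eq:cancel}
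\res r=-\sum_l\res S_l(x',v,v).
\end{equation}
The right side is smooth, and it vanishes on $\Delta$ unless
$d_l(\alpha)=0$ for some $l$. This proves (1).

For (2), let $\delta_\lambda(x',v)=(x',\lambda v)$. By homogeneity,
\[
\delta_\lambda^*\mathcal K_{\alpha'}=\sum_l\lambda^{d_l(\alpha')}
S_{l,\alpha'}(x',\lambda v,v)+\delta_\lambda^*r_{\alpha'} .
\]
Take the constant term of the Laurent series at $\alpha'=\alpha$, and denote
the constant terms of $S_l$ and $r$ by $S_l^0$ and $r^0$. Since
$\p_\alpha d_l=2$, \eqref{eq:cancel} gives
\[
\delta_\lambda^*\mathcal K_\alpha=\sum_l\lambda^{d_l(\alpha)}
S_l^0(x',\lambda v,v)-2\log\lambda\;\delta_\lambda^*(\res r)
+\delta_\lambda^*r^0 .
\]

Now let $X$ be any Euler vector field, with normal coordinates $(x,h)$. In
these coordinates,
\[
\Psi_\lambda:=\delta_\lambda^{-1}\circ\Phi_\lambda:\quad
(x,h)\mapsto\big(x'(x,\lambda h),\ \lambda^{-1}v(x,\lambda h)\big).
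\]
As $v(x,0)=0$ and $\p_hv(x,0)$ is invertible, this is a family of local
diffeomorphisms that is smooth up to $\lambda=0$. Pulling back by
$\Psi_\lambda$, we obtain
\begin{equation}\label{eq:scal}
\Phi_\lambda^*\mathcal K_\alpha=\lambda^{2\alpha-n-m}A(\lambda)
-2\log\lambda\;\Phi_\lambda^*(\res r)+\Phi_\lambda^*r^0,
\end{equation}
where $A$ is smooth on $[0,1]$ with values in distributions.

Taylor's formula at $\lambda=0$ turns \eqref{eq:scal} into a
log-polyhomogeneous expansion in distributions, to any desired order. Hence
$\mathfrak L_s\mathcal K_\alpha$ is meromorphic on $\cc$, with poles of order
at most two. Only the middle term of \eqref{eq:scal} produces double poles.
Since $\int_0^1\lambda^{s-1}\log\lambda\,d\lambda=-s^{-2}$, the coefficient of
$s^{-2}$ is the smooth function $(x,h)\mapsto2(\res r)(x,0)$. Its restriction
to $\Delta$ is $2\res\zeta_Q$, which proves \eqref{eq:main}.

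For (3), set $v=0$ in \eqref{eq:schw} and \eqref{eq:pow}. Modulo a function
holomorphic in $\Re\alpha>-k$,
\[
\zeta_1(\alpha)=\frac{i}{(4\pi)^{n/2}\Gamma(\alpha)}\sum_{j=0}^N
u_j(x,x)\,\Gamma\big(\alpha+j-\tfrac n2\big)\,(-z)^{\frac n2-j-\alpha}.
\]
The residues of the Gamma function give the stated formula. \qed

\begin{remark}
Evaluating the last term of \eqref{eq:Sl} at $v=0$ gives a formula of
Wodzicki type. If $l=n+m-2\alpha\in\nn$, then
\[
\res_X\big(Q(P-z)^{-\alpha}\big)(x)=(2\pi)^{-n}\int_{\mathbb S^{n-1}}
a_{l,\alpha}(x,0,\xi)\,dS(\xi),
\]
with $a_{l,\alpha}$ given by \eqref{eq:al}.
\end{remark}

\begin{remark}
If the kernel of $Q$ is supported close enough to $\Delta$, this section uses
only \eqref{eq:pow}. For even $n$ and Feynman resolvent, that decomposition
is given in \cite[\S5.2]{DW2}. So for such $Q$, assertions (1)--(3) of
Theorem \ref{thm:main} also hold under the hypotheses of \cite{DW2}.
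\end{remark}

\section{Optimality of the hypotheses}\label{s:opt}

\subsection{A resonant metric}
We prove Theorem \ref{thm:counter}. Fix a nonzero function
$\beta\in C_c^\infty((\frac12,1))$ with $0\leq\beta\leq1$. Put $k_j=2^{2^j}$,
let $h$ be the round metric on $\mathbb S^3$, and set
\[
g=\sa(t)^2(dt^2-h),\qquad
\sa(t)=1+\sum_{j\geq1}2^{-j}k_j^{-2}\cos(2k_jt)\,\beta(|t|/k_j).
\]
The terms have disjoint supports. The function $\sa$ is even, equals $1$ on
$[-2,2]$, and takes values in $[\frac12,2]$. For all $k\in\nn$ we have
$\p_t^k(\sa-1)=o(|t|^{k-2})$. This gives the convergence in $C^2$, (S1), the
bounds (S2) with $\theta=1$, and (S3) with $B=\jap t$ and $\mu=0$.

The metric is conformal to the Einstein static metric, hence globally
hyperbolic. Along a geodesic, $\sa^2|\dot y|_h$ and
$\sa^2(\dot t^2-|\dot y|_h^2)$ are constant. So velocities stay bounded, and
$g$ is complete.

After multiplication by $\rho^{1/2}=\sa^2$, the wave operator becomes
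\[
P=\sa^{-1}\big(\p_t^2-\triangle_h-\ddot\sa/\sa\big)\sa^{-1}.
\]
The middle factor is a bounded perturbation of the essentially self-adjoint
operator $\p_t^2-\triangle_h$, and $\sa^{\pm1}$ are bounded and smooth. Hence
$P$ is essentially self-adjoint.

\step{1} \emph{Reflection coefficients.} Let $z$ range over a compact subset
of the upper half-plane. On the eigenspace $-\triangle_h=k^2-1$, $k\geq1$, we
have $\sa(P-z)\sa=\p_t^2+\omega^2-W$, where
\begin{gather*}
\omega=(k^2-1-z)^{1/2}=k-\frac{1+z}{2k}+O(k^{-3}),\\
W=\frac{\ddot\sa}{\sa}+z(\sa^2-1)
=-4\sum_j2^{-j}\cos(2k_jt)\,\beta(|t|/k_j)+O(\jap t^{-2}).
\end{gather*}
On $L^\infty(\rr_+)$ define
\[
\mathcal T\varphi(t)=\frac i{2\omega}\int_t^\infty e^{-2i\omega(s-t)}
W(s)\varphi(s)\,ds .
\]
Since $\Im\omega\leq-c/k$ and $W\to0$ at infinity, $\|\mathcal T\|\to0$ as
$k\to\infty$. For large $k$, the contraction principle gives a solution of
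$\varrho=\mathcal T\big((1+\varrho)^2\big)$. It is holomorphic in $z$, and
$\varrho=\mathcal T1+o(\|\mathcal T1\|_\infty)$.

If $k\neq k_j$, then $|\omega\pm k_j|\gtrsim1$, and one integration by parts
shows that the $j$-th term of $W$ contributes $O(2^{-j}/k)$ to $\mathcal T1$.
The integrable remainder of $W$ contributes $O(1/k)$. If $k=k_j$, the
resonant part $-2^{1-j}e^{2ik_js}\beta(s/k_j)$ of $W$ contributes $O(2^{-j})$,
and at $t=0$ we compute it by rescaling $s$. Writing $\varrho_k=\varrho(0)$,
we obtain
\begin{equation}\label{eq:rho}
\varrho_k=O(k^{-1})\ \text{ if }k\notin\{k_j\},\qquad
\varrho_{k_j}=-i\,2^{-j}\big(\hat\beta(z)+o(1)\big),
\end{equation}
where $\hat\beta(z)=\int e^{i(1+z)s}\beta(s)\,ds$.

The function $\varrho$ solves the Riccati equation
$\dot\varrho=2i\omega\varrho+W(1+\varrho)^2/2i\omega$. It follows that
\[
v(t)=(1+\varrho(t))\exp\Big(-\int_0^t\Big(i\omega
+\frac{W(1+\varrho)}{2i\omega}\Big)\,ds\Big)
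\]
solves $\ddot v+\omega^2v=Wv$. It decays exponentially at $+\infty$, and it
equals $e^{-i\omega t}+\varrho_ke^{i\omega t}$ for $|t|\leq2$. Since $W$ is
even, $v(-t)$ is the solution that decays at $-\infty$. The Wronskian is
$-2i\omega(1-\varrho_k^2)$. So for $|t|,|t'|<2$, the Green function differs
from that of the static metric by
\begin{equation}\label{eq:green}
\frac{i\varrho_k}{\omega(1-\varrho_k^2)}
\big(\varrho_k\cos\omega(t-t')+\cos\omega(t+t')\big).
\end{equation}
For the finitely many remaining $k$, this difference is a smooth function.

\step{2} \emph{Scaling.} The $k$-th eigenprojection on $\mathbb S^3$ has
kernel $k\sin(k\vartheta)/(2\pi^2\sin\vartheta)$, where $\vartheta$ is the
distance between the two points. Near $\Delta\cap\{|t|<1\}$, the geodesic
Euler flow multiplies $t'-t$ and $\vartheta$ by $\lambda$.

Let $K(z)$ be the difference between the resolvent kernels of $g$ and of the
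static metric. We test $\Phi_\lambda^*K(z)$ against a density
$\phi(t)\psi(t'-t)\chi(\vartheta)\,dt\,dt'\,d\vartheta$, times a fixed test
density in the remaining variables. Here $\phi,\psi\in C_c^\infty((-1,1))$
and $\chi\in C_c^\infty((0,1))$, and all factors have integral one. The
support can be placed arbitrarily close to any given point of
$\Delta\cap\{|t|<1\}$. Call the result $\Theta(z,\lambda)$.

After integration against $\phi$, the term $\cos\omega(t+t')$ in
\eqref{eq:green} is $O(k^{-\infty})$, uniformly in $\lambda$. The other term
gives
\[
\frac{i}{2\pi^2}\,\frac{k\varrho_k^2}{1-\varrho_k^2}
\big(\Xi(k\lambda)+O(k^{-2})\big),\qquad
\Xi(x)=\int\psi(s)\cos(xs)\,ds\int\chi(\vartheta)
\frac{\sin x\vartheta}{x\vartheta}\,d\vartheta .
\]
For the remainder we used $\omega-k=O(k^{-1})$, the relation
$\sin\lambda\vartheta=\lambda\vartheta(1+O(\lambda^2))$, and the rapid decay
of the first integral in $k\lambda$. The function $\Xi$ is Schwartz and
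$\Xi(0)=1$. Summing over $k$ with \eqref{eq:rho}, we get
\begin{equation}\label{eq:Theta}
\Theta(z,\lambda)=\sum_jc_j(z)\,k_j\,\Xi(k_j\lambda)+O(1+|\log\lambda|),
\qquad c_j(z)=\frac{4^{-j}}{2\pi^2i}\big(\hat\beta(z)^2+o(1)\big).
\end{equation}

\step{3} \emph{The natural boundary.} All terms in \eqref{eq:Theta} are
holomorphic in $z$, and the bounds are locally uniform. We may therefore
differentiate, and $\p_z^{l-1}R(z)=(l-1)!\,(P-z)^{-l}$. At $z=i\varepsilon$,
\[
\p_z^{l-1}(\hat\beta^2)=i^{l-1}\int_1^2s^{l-1}e^{-\varepsilon s}e^{is}\,
(\beta*\beta)(s)\,ds\neq0,
\]
because $\sin s>0$ on $[1,2]$. Thus $c_j'=\p_z^{l-1}c_j(i\varepsilon)$
satisfies $|c_j'|\simeq4^{-j}$ for large $j$.

Modulo a function holomorphic in $\Re s>0$, the Laplace transform of
$\p_z^{l-1}\Theta(i\varepsilon,\cdot)$ is
\[
\Big(\int_0^\infty x^{s-1}\Xi(x)\,dx\Big)\sum_jc_j'\,\big(2^{1-s}\big)^{2^j}.
\]
The first factor is holomorphic in $\Re s>0$, and it is not identically zero
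because it has a pole at $s=0$. The second is a lacunary power series in
$2^{1-s}$ with radius of convergence $1$. By Hadamard's gap theorem, it has no
meromorphic continuation across any part of the line $\Re s=1$.

For the static metric, the Laplace transform is meromorphic on $\cc$, by
\eqref{eq:scal}. Hence for $g$ it cannot be continued across $\Re s=1$. In
particular, the family $\Phi_\lambda^*(P-i\varepsilon)^{-l}$ is unbounded in
distributions, since otherwise the transform would be holomorphic in
$\Re s>0$. So the kernel is not bounded near the given point of $\Delta$.
\qed

\subsection{Robertson--Walker spacetimes}
We prove Theorem \ref{thm:rw}. Conditions (S1) and (S2), with $\theta=0$, are
immediate. Along a null geodesic, $\sa\,dt$ is a constant multiple of the
differential of the affine parameter. So $g$ is null complete if and only if
$\int\sa\,dt$ diverges at both ends. Since
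\[
-\p_tp=-\frac{\dot\sa}{\sa}\,(e-p),
\]
null completeness implies (S3) with $B=1/\sa$ and $\mu=t\dot\sa/\sa$. In
turn, (S3) implies essential self-adjointness by Proposition \ref{prop:esa}.

Conversely, suppose that $\int^\infty\sa\,dt<\infty$; the other end is
treated in the same way. On an eigenspace $-\triangle_h=k^2>0$, the wave
operator is unitarily equivalent to
\[
\p_t^2+k^2\sa^{-2}+O(\jap t^{-2})\qquad\text{on }L^2(\rr).
\]
We apply the Liouville--Green approximation \cite[Ch.~6, Thm.~2.2]{O}. Its
error integral is bounded by $C\int^\infty\sa\jap t^{-2}dt<\infty$. Hence all
solutions of the homogeneous equation are $O(\sa^{1/2})$ as $t\to+\infty$,
and so are square integrable there. The operator is thus in the limit circle
case at $+\infty$, and its deficiency indices are nonzero. Multiplying a
deficiency vector by the eigenfunction gives a nonzero $L^2$ solution of
$(\square_g-i)u=0$. \qed

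\end{document}
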